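# Model structures over a base: a relative Thomason theorem and the size of generating sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a model structure on small categories over a small category 𝒪 whose weak equivalences are the weak fibre homotopy equivalences, and show that the Grothendieck construction is a Quillen equivalence. This solves the problem left open by Costenoble. The construction extends to strict n-categories.

On the simplicial side we prove a dichotomy. The covariant model structure over B is finitely generated if and only if the homotopy category of B is a groupoid. Otherwise every set of generating trivial cofibrations involves at least 𝔡 simplices, where 𝔡 is the dominating number. The Joyal model structure is not finitely generated either, and for it the minimum is exactly 𝔡.

## 1. Introduction

Let 𝒪 be a small category. For a category C over 𝒪, or a simplicial set X over N𝒪, define diagrams on 𝒪 by

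$$FC(b)=C\times_{\mathcal O}(\mathcal O/b),\qquad FX(b)=X\times_{N\mathcal O}N(\mathcal O/b).$$

A map f is a *weak fibre homotopy equivalence*, in Latch's terminology, if Ff is an objectwise weak homotopy equivalence. We use covariant diagrams. The contravariant convention of [Co] is obtained by taking opposites throughout.

### Previous results

Costenoble [Co] showed that Cat/𝒪, sSet/N𝒪 and the two diagram categories have equivalent homotopy categories. His main theorems (5.2 and 5.3) state that sSet/N𝒪 has a model structure generated by certain horn inclusions, and that F is a left Quillen equivalence. He left open the construction of a model structure on Cat/𝒪.

The model structure with his cofibrations and weak equivalences is now called the contravariant structure. Joyal [J] and Lurie [L] constructed it, and the dual covariant structure, over every simplicial set. The Quillen equivalence was proved by Lurie and by Heuts–Moerdijk [HM]. These sources describe the fibrations between fibrant objects.

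For categories over 𝒪, Moser–Sarazola [MS] constructed model structures for discrete fibrations and, using markings, for Grothendieck fibrations. These model diagrams of sets and diagrams of categories up to equivalence, rather than diagrams of spaces. Over a point, the desired structure is Thomason's [T]. It was extended to 2-categories by Ara–Maltsiniotis [AM], and to all strict n-categories in the recent preprint [O].

For the Joyal structure, finding explicit generating trivial cofibrations is a well-known problem; see the introduction of [S]. Stevenson [S] proposed a description of the fibrations and a generating set with finite domains. Campbell's counterexample [Ca] refutes that description, but does not exclude other generators with finite domains.

### New results

Let nCat denote the category of small strict n-categories, 1 ≤ n ≤ ω. Let N be the Street nerve, which is the ordinary nerve on categories, and let c be its left adjoint.

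**Theorem A.** *For every small category 𝒪, the category nCat/𝒪 has a left proper combinatorial model structure whose weak equivalences are the weak fibre homotopy equivalences. There is a square of left Quillen equivalences, commuting up to natural isomorphism,*

$$\begin{array}{ccc}
\mathrm{sSet}/N\mathcal O&\xrightarrow{\ F\ }&\mathrm{sSet}^{\mathcal O}\\
{\scriptstyle c\,\mathrm{Sd}^2}\big\downarrow&&\big\downarrow{\scriptstyle c\,\mathrm{Sd}^2}\\
n\mathrm{Cat}/\mathcal O&\xrightarrow{\ F\ }&n\mathrm{Cat}^{\mathcal O}.
\end{array}$$

*The upper left corner has the covariant structure. The right column has the projective Kan–Quillen and projective Thomason structures. The right adjoint of the lower F is the Grothendieck construction.*

*The new structure is right proper if and only if 𝒪 is a groupoid. For n = 1, its cofibrant objects are posets over 𝒪.*

The case n = 1 solves Costenoble's problem. The cases n ≥ 3 use the main theorem of [O]. Nothing else in this paper depends on that preprint.

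A *generating set* will mean a set of trivial cofibrations such that the fibrations are exactly the maps with the right lifting property (RLP) against it. Its *weight* is the total number of simplices in the codomains of its members. A simplicial set is *finite* if it has finitely many nondegenerate simplices.

The *dominating number* 𝔡 is the least size of a family of functions ℕ → ℕ such that every function is eventually bounded by a member of the family. One has $\aleph_1\le\mathfrak d\le2^{\aleph_0}$.

**Theorem B.** *Consider the covariant structure over a simplicial set B, and let hB be the homotopy category of B.*

1. *The trivial cofibrations between countable simplicial sets generate, whatever the size of B.*
2. *If hB is a groupoid, the horn inclusions over B generate.*
3. *If hB is not a groupoid, there is an increasing sequence of fibrations with a common codomain whose union is not a fibration. No generating set consists of maps with finite domains. Every generating set has weight at least 𝔡.*

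**Theorem C.** *The conclusions of B(3) hold for the Joyal model structure. Moreover, the least weight of a generating set for it is exactly 𝔡.*

In particular, no countable list of maps between countable simplicial sets generates the trivial cofibrations of the Joyal structure.

Theorem B also shows that the description of fibrations in [Co, Theorem 5.2] is incorrect, and that in general it cannot be repaired by adding finite generators. Corollary 6.3 determines exactly when it holds. We do not determine the exact least weight in B(3).

## 2. Quoted results

**(Q1)** [L, §§2.1.3–2.1.4] The covariant structure on sSet/B is combinatorial and simplicial. Its cofibrations are the monomorphisms and its fibrant objects are the left fibrations. Left horn inclusions are trivial cofibrations. A map f is a weak equivalence if and only if κf is a categorical equivalence, where

$$\kappa A=(\Delta^0\star A)\sqcup_A B.$$

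Composition with any map B → B′ is left Quillen. If hB is a groupoid, every left fibration over B is a Kan fibration. In that case the covariant structure is the slice of the Kan–Quillen structure, since the two have the same cofibrations and fibrant objects. This gives B(2).

**(Q2)** [J; L, §2.2.5 and 2.4.6.5] In the Joyal structure the cofibrations are the monomorphisms and the fibrant objects are the quasi-categories. The fibrations between quasi-categories are the isofibrations, that is, the inner fibrations that lift invertible edges. Categorical equivalences are closed under finite products and filtered colimits.

**(Q3)** [HM, Theorem C] The functor $F:\mathrm{sSet}/N\mathcal O\to\mathrm{sSet}^{\mathcal O}$ is a left Quillen equivalence. As all objects of its domain are cofibrant, it preserves and reflects weak equivalences.

**(Q4)** ([T, Ci] for n = 1; [AM] for n = 2; [O, Theorem 1.1] in general.) The category nCat has a proper combinatorial model structure whose fibrations and weak equivalences are created by Ex²N. The adjunction cSd² ⊣ Ex²N is a Quillen equivalence. For n = 1, cofibrant objects are posets and cofibrations are inclusions of sieves.

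## 3. Proof of Theorem A

Use the last vertex map λ: Sd X → X to regard Sd as an endofunctor of sSet/B. Its right adjoint is

$$\mathrm{Ex}_BX=\mathrm{Ex}\,X\times_{\mathrm{Ex}\,B}B,$$

and λ induces a natural map $X\to\mathrm{Ex}_BX$ over B.

**Lemma 3.1.** *For every X → B, the map $X\to\mathrm{Ex}_BX$ is a weak homotopy equivalence. If B = N𝒪, it is a covariant equivalence.*

*Proof.* We use a fibrewise form of Kan's bisimplicial argument for Ex. Put

$$U_{p,q}=\coprod_{\sigma\in B_p}\mathrm{Hom}_B(\Delta^p\times\Delta^q,X),\qquad V_{p,q}=\coprod_{\sigma\in B_p}\mathrm{Hom}_B(\mathrm{Sd}\,\Delta^p\times\Delta^q,X).$$

The map $\lambda:\mathrm{Sd}\,\Delta^p\to\Delta^p$, given by S ↦ max S, has the section s(i) = {0,…,i}. The inclusions S ⊂ sλ(S) form a homotopy *over* $\Delta^p$. So $U_{p,\bullet}\to V_{p,\bullet}$ is a homotopy equivalence for each p, and diag U → diag V is a weak equivalence.

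For fixed q we have $U_{\bullet,q}=X^{\Delta^q}\times_{B^{\Delta^q}}B$ and $V_{\bullet,q}=\mathrm{Ex}_B(U_{\bullet,q})$. The map $X\to U_{\bullet,q}$ is a homotopy equivalence over B. The functor $\mathrm{Ex}_B$ preserves homotopies over B, by means of the map

$$\mathrm{Ex}_BZ\times\Delta^1\to\mathrm{Ex}_BZ\times\mathrm{Ex}\,\Delta^1=\mathrm{Ex}_B(Z\times\Delta^1).$$

Hence X → diag U and $\mathrm{Ex}_BX\to\mathrm{diag}\,V$ are weak equivalences. The first assertion follows by two-out-of-three.

Since Ex preserves pullbacks, $(\mathrm{Ex}_BX)\times_BB'=\mathrm{Ex}_{B'}(X\times_BB')$. Taking B′ = N(𝒪/b) and using (Q3) gives the second assertion. ∎

**Lemma 3.2.** *The functor $F:n\mathrm{Cat}/\mathcal O\to n\mathrm{Cat}^{\mathcal O}$ has the Grothendieck construction E as right adjoint. The counit is an objectwise weak equivalence.*

*Proof.* This extends the argument in [Co] for n = 1. The objects of Eψ are the pairs (a,x) with x ∈ ψ(a). Its hom (n−1)-categories are

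$$E\psi\big((a,x),(a',x')\big)=\coprod_{\beta:a\to a'}\psi(a')(\beta_*x,x'),$$

with composition $(\beta',\alpha')\circ_0(\beta,\alpha)=(\beta'\beta,\ \alpha'\circ_0\beta'_*\alpha)$.

Let φ: C → 𝒪 be given. A cell of FC(b) is a pair (α,γ), where α is a cell of C with 0-target y and γ: φy → b is an arrow. A natural map θ: FC → ψ is therefore determined by the cells θ(α) = θ(α,id). It preserves 0-composition exactly when

$$\theta(\alpha'\circ_0\alpha)=\theta(\alpha')\circ_0(\varphi\alpha')_*\theta(\alpha).$$

The remaining conditions say that θ preserves identities and gives (n−1)-functors on homs. So such a map θ is the same as a map C → Eψ over 𝒪.

The counit ε: FEψ(b) → ψ(b) sends (a,x,γ) to $\gamma_*x$. It has the section ξ(x) = (b,x,id). The arrows

$$(\gamma,\mathrm{id}):(a,x,\gamma)\to(b,\gamma_*x,\mathrm{id})$$

form a strict natural transformation id → ξε, that is, an n-functor FEψ(b) × [1] → FEψ(b). As N preserves products, Nε is a homotopy equivalence. ∎

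Let $L=c\,\mathrm{Sd}^2:\mathrm{sSet}/N\mathcal O\to n\mathrm{Cat}/\mathcal O$. Its right adjoint is $R=\mathrm{Ex}_{N\mathcal O}^2N$. The next lemma is the key point.

**Lemma 3.3.** *There is a natural isomorphism cSd²F ≅ FL.*

*Proof.* Let P be a presheaf of sets on 𝒪. Write $C_P$ and $X_P$ for the pullbacks to its category of elements and to the nerve of that category. It suffices to show that the natural maps

$$\mathrm{Sd}(X_P)\to(\mathrm{Sd}\,X)_P,\qquad c(X_P)\to(cX)_P\tag{1}$$

are isomorphisms.

All four terms preserve colimits in P. Indeed, the set of q-simplices of $X_P$ is the disjoint union, over $x\in X_q$, of the value of P at the last vertex of x. Likewise the sets of cells of $C_P$, and its sets of composable pairs of cells, are disjoint unions of values of P. So a colimit in P is computed on cells and on composable pairs, and is therefore a colimit in nCat.

We may thus assume that P is representable. Then all four terms preserve colimits in X; for the last term this follows from Lemma 3.2. So we may assume $X=\Delta^m$. Restricting P along [m] → 𝒪, we may also assume that 𝒪 = [m] and X = N𝒪. Writing the restricted presheaf as a colimit of representables, we reduce to the case where its category of elements is [i] ⊂ [m].

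The first map in (1) is now an isomorphism, because max S ≤ i if and only if S ⊂ [i]. The second is injective, because $\Delta^i$ is a retract of $\Delta^m$.

For surjectivity, recall that the truncated oriental $c\Delta^m$ is generated under composition by cells indexed by the faces of $\Delta^m$. The 0-target of such a cell is the last vertex of the face. If a composite has 0-target at most i, so do all its factors, and they therefore come from $c\Delta^i$. ∎

*Proof of Theorem A.* We have NF = FN. By Lemma 3.1 and (Q3), Rf is a covariant equivalence if and only if f is a weak fibre homotopy equivalence.

Let I and J generate the cofibrations and trivial cofibrations of the covariant structure. Objectwise application of cSd² is a left Quillen equivalence between the projective structures [Hi, 11.6.5]. By Lemma 3.3, the maps in F(LI) are projective cofibrations and those in F(LJ) are projective trivial cofibrations. Since F preserves colimits, every relative LJ-cell complex is a weak fibre homotopy equivalence.

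The category nCat/𝒪 is locally presentable. Kan's transfer theorem [Hi, 11.3.2] therefore gives a combinatorial model structure generated by LI and LJ, whose fibrations and weak equivalences are created by R. Both L and F are left Quillen.

The functor F preserves and reflects weak equivalences, and its counit is a weak equivalence. So it is a Quillen equivalence [Ho, 1.3.16]. Then so is L, by two-out-of-three [Ho, 1.3.15]. Left properness is inherited from the projective structure, since F also preserves pushouts and cofibrations.

The forgetful functor to nCat preserves colimits and sends LI to Thomason cofibrations. So for n = 1 the cofibrant objects are posets.

If 𝒪 is a groupoid, the covariant structure is right proper by (Q1), and hence so is the structure created by R. Conversely, assume right properness, and let e: a → b be an arrow and x an object of 𝒪. The discrete diagram 𝒪(x,−) is fibrant, so its Grothendieck construction x/𝒪 → 𝒪 is a fibration. So is its pullback D → [1] along e.

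The inclusion {0} → [1] is a weak equivalence over 𝒪. By right properness, so is the inclusion D₀ → D of the fibre over 0. Covariant equivalences are weak homotopy equivalences, so the induced map on components, 𝒪(x,a) → 𝒪(x,b), is bijective. This holds for every x, so e is invertible. ∎

**Remark 3.4 (variance matters).** Taking opposites gives the model structure for Costenoble's contravariant convention. The diagram category then carries the conjugate of Thomason's structure by $C\mapsto C^{op}$, which has the same weak equivalences.

This conjugation is necessary. For 𝒪 = [1], his functor F sends C to the cosieve inclusion C₁ → C of the fibre over 1. If this arrow is projectively cofibrant for the unconjugated Thomason structure, it is also a sieve inclusion, and hence injective on components. No such arrow is weakly equivalent to the map from two points to one. So no model structure on Cat/[1] makes his F a left Quillen equivalence to the unconjugated projective structure.

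## 4. Countable generators

In this section ℳ is a covariant structure or the Joyal structure. The arguments are versions of the standard ones of Bousfield and Smith; compare [Bo, Be].

Let $\eta:X\to\widehat X$ be the fibrant replacement obtained by attaching, in ω steps, fillers for all left horns over B, or for all inner horns in the Joyal case. This functor preserves monomorphisms and filtered colimits. Call a map *countable* if its domain and codomain are countable.

**Lemma 4.1.** *Let j: A ⊂ A′ be a trivial cofibration. Every countable subcomplex of A′ lies in a countable subcomplex K for which K ∩ A → K is a trivial cofibration.*

*Proof.* Extend $\eta_A$ to $g:A'\to\widehat A$. The maps $\widehat jg$ and $\eta_{A'}$ agree on A, so they agree in the homotopy category. They are therefore joined by a homotopy $h:A'\times\mathbb J\to\widehat{A'}$ in ℳ, where 𝕁 is the nerve of the free isomorphism.

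Starting from the given subcomplex K₀, choose countable subcomplexes K₀ ⊂ K₁ ⊂ ⋯ with

$$g(K_i)\subset\widehat{K_{i+1}\cap A},\qquad h(K_i\times\mathbb J)\subset\widehat{K_{i+1}}.$$

Let K be their union. In the sequence

$$K\cap A\to K\xrightarrow{g}\widehat{K\cap A}\to\widehat K,$$

the first composite is η and the second is homotopic to η. Now apply two-out-of-six. ∎

**Lemma 4.2.**

*(a) Every commutative square from a boundary inclusion to a weak equivalence factors through a countable trivial cofibration.*

*(b) If all such squares factor through members of a set J of trivial cofibrations, then J generates.*

*(c) If there is a generating set of weight μ, there is one consisting of at most μ countable maps.*

*Proof.* (a) Let X → Z be the weak equivalence. Factor $X\sqcup_{\partial\Delta^m}\Delta^m\to Z$ as a monomorphism followed by a trivial fibration Z′ → Z. Apply Lemma 4.1 to X ⊂ Z′ and the image of $\Delta^m$.

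(b) By hypothesis, a weak equivalence with the RLP against J is a trivial fibration. Factor any trivial cofibration as a relative J-cell complex followed by a map with the RLP against J. The second map is a weak equivalence, hence a trivial fibration. So the given map is a retract of the first.

(c) Let A ⊂ A′ be a trivial cofibration, and choose a simplex outside A. Take K containing it as in Lemma 4.1. Then A → A ∪ K is a pushout of a countable trivial cofibration, and A ∪ K → A′ is again a trivial cofibration. Transfinite repetition exhausts A′ using at most as many countable maps as A′ has simplices. Do this for each generator. ∎

Parts (a) and (b) prove Theorem B(1).

## 5. Fibrations built from twisted cochains

Sections 5 and 6 treat two cases together.

- **Case r = 1.** ℳ is the covariant structure over B, and e: Δ¹ → B is an edge that is not invertible in hB. Objects over Δ¹ are regarded as objects of ℳ through e.
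- **Case r = 2.** ℳ is the Joyal structure.

The use of nilpotent modules below is inspired by Bousfield's homology localization [Bo]. The use of growth sequences is inspired by the universal acyclic group of Berrick–Casacuberta [BC].

A *labelling* of an object A is a map $A\to\Delta^r$ in ℳ. Let $A_\Lambda$ be the preimage of the horn $\Lambda^r_{r-1}$, and call the simplices outside $A_\Lambda$ *essential*. For r = 1 these are the simplices whose last vertex has label 1. For r = 2 they are the simplices whose first vertex has label 0 and whose last vertex has label 2.

Let k = 𝔽₂. Let G be a group with nerve BG, let I ⊂ kG be the augmentation ideal, and let T be a kG-module. Define $Y=Y_r$ by

$$Y_1=\Delta^0\star BG\to\Delta^1,\qquad Y_2=\kappa Y_1\to\kappa\Delta^1=\Delta^2,$$

where κ is the functor of (Q1) for the base Δ¹. An essential simplex y of Y comes from a unique simplex of $\Delta^{r-1}\star BG$. Let g(y) ∈ G be the last edge of that simplex if this edge lies in BG, and put g(y) = 1 otherwise.

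For A → Y, let $C^q(A;T)$ consist of the functions $A_q\to T$ that vanish on degenerate simplices and on inessential simplices. For an essential (q+1)-simplex y of A, put

$$(\delta v)(y)=\sum_{i=0}^q(-1)^iv(d_iy)+(-1)^{q+1}g(y)\,v(d_{q+1}y).$$

That this defines a cochain complex can be checked on one essential simplex at a time. There it is the usual normalized complex with coefficients in the functor equal to T on BG and to 0 on $\Delta^{r-1}$. For r = 2, that complex is taken relative to the face spanned by the vertices labelled 1 and 2.

For A ⊂ A′, relative cochains are those vanishing on A. If G acts trivially on V, then $H^*(A',A;V)$ is the ordinary cohomology of the pair $(A',A\cup A'_\Lambda)$, and depends only on the labelling.

The functors of q-cochains and q-cocycles take colimits in sSet/Y to limits. They are therefore represented by objects $\mathbf C^q(T)$ and $\mathbf Z^q(T)$ over Y.

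**Lemma 5.1.** *Let j: A ⊂ A′ be a monomorphism in ℳ.*

*(a) The map $\delta:\mathbf C^{q-1}(T)\to\mathbf Z^q(T)$ has the RLP against j if and only if $H^q(A',A;T)=0$ for every map A′ → Y in ℳ.*

*(b) The map $\mathbf Z^q(T)\to Y$ has the RLP against j if and only if, for every A′ → Y, every q-cocycle on A extends to a cocycle on A′. This holds if $H^{q+1}(A',A;T)$ always vanishes.*

*Proof.* A lifting problem in (a) consists of a map A′ → Y, a cocycle z on A′, and a cochain v on A with δv = z|A. Extend v to a cochain v′ on A′. A lift exists exactly when z − δv′ is a relative coboundary. Every relative cocycle arises in this way, with v = 0.

Part (b) follows from the representing property. The obstruction to extending a cocycle is the relative class of δz′, for any extension z′ as a cochain. ∎

**Lemma 5.2.** *If A ⊂ A′ is a trivial cofibration in ℳ, then $H^*(A',A;k)=0$ for every labelling of A′.*

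*Proof for r = 1.* Push forward along B → N(hB) and apply F. By (Q1) and (Q3), the normalized complex $C_*(FA',FA;k)$ of functors from hB to vector spaces is acyclic. In each degree it is a sum of projective functors k[hB(x,−)], with one summand for each nondegenerate simplex outside A, indexed by the image x of its last vertex. The complex is bounded below, so it is contractible.

Hence $\mathrm{Hom}(C_*(FA',FA;k),P)$ is acyclic for every functor P on hB. Given a labelling, this complex depends only on the linear map P(e): it assigns to a simplex the source or target of P(e), according to the label of the last vertex. The same formula defines a complex for every linear map V₀ → V₁, and it is exact in this variable.

Call V₀ → V₁ *good* if its complex is acyclic. The identity k → k is good, by taking P constant. Since e is not invertible, Yoneda's lemma gives a functor P = k[hB(x,−)] for which the good map P(e) is not bijective. This map has (0 → k) or (k → 0) as a direct summand, so one of these is good. The exact sequence

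$$0\to(0\to k)\to(k\xrightarrow{=}k)\to(k\to0)\to0$$

shows that (0 → k) is good in either case. This is the assertion.

*Proof for r = 2.* Take G trivial, so that Y = Δ². Consider an inner horn inclusion with any labelling. The two missing nondegenerate simplices have the same first and last vertices, so both are essential or neither is. The relative complex is therefore acyclic.

By Lemma 5.1, the maps $\mathbf C^{q-1}(k)\to\mathbf Z^q(k)\to\Delta^2$ are inner fibrations. Both objects have fibre Δ⁰ over each vertex of Δ², so their only invertible edges are degenerate. The first map is thus an isofibration between quasi-categories. Now apply (Q2) and Lemma 5.1(a). ∎

**Corollary 5.3.** *If $I^dT=0$ for some d, then every $\mathbf Z^q(T)\to Y$ is a fibration in ℳ.*

*Proof.* By universal coefficients, Lemma 5.2 holds for every trivial module. The filtration by the submodules $I^pT$ extends it to T. Apply Lemma 5.1(b). ∎

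**Lemma 5.4.** *If T = IT ≠ 0, then neither $\mathbf C^{r-1}(T)\to\mathbf Z^r(T)$ nor $\mathbf Z^r(T)\to Y$ is a fibration in ℳ.*

*Proof.* First let r = 1. Put Γ = T ⋊ G. For each t ∈ T, choose a finite expression $t=\sum_i(g_i-1)t_i$.

Let S be a wedge of simplicial circles indexed by G, with vertex ∗ and its evident map to BG. Form a CW complex from |S| by adding, for each t ∈ T, a circle $x_t$ and a 2-cell imposing the relation

$$x_t=\prod_i g_i\,x_{t_i}\,g_i^{-1}\,x_{t_i}^{-1}.$$

After collapsing |S|, this relation freely reduces to $x_t=1$. The quotient is therefore homotopy equivalent to a wedge of discs, and is contractible.

Let K ⊃ S be the singular complex of this CW complex. The relations hold in Γ with $x_t=(t,1)$. So S → BG ⊂ BΓ extends to a map K → BΓ that is surjective on fundamental groups. Using the projection BΓ → BG, set

$$A=\Delta^0\ \subset\ A'=(\Delta^0\star S)\sqcup_SK\ \longrightarrow\ Y_1.$$

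The fibre of A′ over 0 ∈ Δ¹ is A, and A′ is weakly contractible. By (Q3), A → A′ is a covariant trivial cofibration over Δ¹, and hence over B.

Define z on each edge of K to be the T-component of its image in Γ, and set z = 0 on all other edges. The multiplication rule in Γ is exactly the cocycle condition on K. Since z vanishes on S, it is a cocycle on A′.

Suppose z = δv. Evaluating on the edge from the cone point to ∗ gives v(∗) = 0. Then z vanishes on every loop at ∗, contradicting surjectivity onto Γ. So z is not a coboundary. Since $C^*(A;T)=0$, we obtain $H^1(A',A;T)\ne0$. Lemma 5.1(a) gives the first claim.

For the second claim, use the covariant trivial cofibration

$$D=(A'\times\partial\Delta^1)\cup(A\times\Delta^1)\ \subset\ D'=A'\times\Delta^1,$$

mapped to Y₁ through A′. Consider the cocycle on D equal to z on A′ × {1} and to zero elsewhere. Suppose it extends to a cocycle w on D′, and put v(x) = w({x} × Δ¹) for vertices x of A′. For each edge y of A′, the cocycle conditions on the two triangles of y × Δ¹ give z(y) = δv(y). This is impossible, so Lemma 5.1(b) applies.

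For r = 2, apply κ to the two examples over Δ¹. By (Q1) we obtain Joyal trivial cofibrations over Y₂. For any X over Y₁, the nondegenerate essential simplices of κX are the cones on those of X. The zeroth face of such a cone is inessential. Hence $C^{q+1}(\kappa X;T)\cong C^q(X;T)$ naturally, compatibly with δ up to sign. Both conclusions carry over, one degree higher. ∎

## 6. The lower bounds

We first construct modules with T = IT in which lying in a high power of I requires many group elements.

**Lemma 6.1.** *Let f be a nondecreasing sequence of positive integers. There are a group G and a kG-module T, which is the union of submodules T₀ ⊂ T₁ ⊂ ⋯, with the following properties.*

*(a) T = IT ≠ 0.*

*(b) $I^dT_{d-1}=0$ for d ≥ 1.*

*(c) If a subgroup G′ is generated by fewer than f(d) elements, there is a kG′-linear retraction $T\to T_{d-1}$.*

*Proof.* Let $W_d=k^{f(d)}$ and $G=\bigoplus_{d\ge1}W_d$. Let G act through $W_d$ on

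$$U_d=W_d^*\oplus(W_d\otimes W_d^*),\qquad g\cdot(\ell,\tau)=(\ell,\ \tau+g\otimes\ell).$$

For a basis $(e_i)$ of $W_d$, put

$$\omega_d=\Big(0,\sum_ie_i\otimes e_i^*\Big)=\sum_i(e_i-1)\cdot(e_i^*,0).$$

This vector is nonzero and invariant. Put T₀ = k and $T_d=U_1\otimes\cdots\otimes U_d$. Embed $T_{d-1}$ in $T_d$ by $t\mapsto t\otimes\omega_d$, and let T be the union.

The formula for $\omega_d$ gives $T_{d-1}\subset IT_d$, which proves (a). For (b), filter $T_{d-1}$ by the number of tensor factors lying in their second summand. Each g − 1 raises this filtration, and there are d − 1 factors.

For (c), let i ≥ d. The image W′ of G′ in $W_i$ is a proper subspace, so $\omega_i\notin W'\otimes W_i^*$. Choose a linear form $\mu_i$ on $U_i$ that kills $W'\otimes W_i^*$ and has $\mu_i(\omega_i)=1$. It is G′-invariant. The maps $\mathrm{id}\otimes\mu_d\otimes\cdots\otimes\mu_i:T_i\to T_{d-1}$ are compatible, and define the retraction. ∎

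### No generators with finite domains

Take T from Lemma 6.1, for any f. A cochain on a standard simplex takes only finitely many values, so

$$\mathbf Z^r(T)=\bigcup_d\mathbf Z^r(T_d).$$

Each $\mathbf Z^r(T_d)\to Y$ is a fibration by Corollary 5.3. The union is not, by Lemma 5.4.

Any map from a finite simplicial set to the union factors through some stage. So the union has the RLP against every trivial cofibration with finite domain, and such maps cannot generate. This proves the first two assertions of B(3), for both model structures.

### No generating set of weight less than 𝔡

**Proposition 6.2.** *For each countable trivial cofibration j: A ⊂ A′ in ℳ there is a function $\varphi_j:\mathbb N\to\mathbb N$ with the following property. If $f(d)>\varphi_j(d)$ for infinitely many d, and G and T are given by Lemma 6.1 for f, then $H^r(A',A;T)=0$ for every map A′ → Y in ℳ.*

*Proof.* In this proof, cochains on a subcomplex K ⊂ A′ are always relative to K ∩ A.

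*Step 1: an exhaustion that works for all labellings.* Let K ⊂ A′ be finite. For a fixed labelling, Lemma 5.2 gives $H_*(A',A\cup A'_\Lambda;k)=0$. So there is a finite K′ ⊃ K for which

$$H_*\big(K,K\cap(A\cup A'_\Lambda);k\big)\to H_*\big(K',K'\cap(A\cup A'_\Lambda);k\big)$$

is zero. This property depends only on the labels in K′, and it persists when K′ is enlarged.

The labellings form a closed subset of the compact space $\{0,\dots,r\}^{A'_0}$, because each simplex imposes a condition on finitely many vertices. By compactness, one K′ works for all labellings.

We can therefore exhaust A′ by finite subcomplexes K₀ ⊂ K₁ ⊂ ⋯ with the following property, by universal coefficients:

> (∗) For every labelling and every trivial module, restriction from $K_{m+1}$ to $K_m$ is zero on cohomology.

Let $\varphi_j(d)$ be the number of nondegenerate simplices of $K_{2d}$.

*Step 2: cocycles are coboundaries on each $K_m$.* Fix a map A′ → Y, an r-cocycle z on A′ with values in T, and an integer m. Choose d ≥ m such that $f(d)>\varphi_j(d)$ and $z|K_m$ takes values in $T_{d-1}$.

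Let G′ be generated by the elements g(y), for y a nondegenerate essential simplex of $K_{2d}$. Lemma 6.1(c) gives a G′-equivariant retraction $\rho:T\to T_{d-1}$. Then ρz is a cocycle on $K_{2d}$, and it agrees with z on $K_m$.

Apply (∗) to the trivial module $I^pT_{d-1}/I^{p+1}T_{d-1}$. It shows that a cocycle on $K_{i+1}$ with values in $I^pT_{d-1}$ is cohomologous on $K_i$ to one with values in $I^{p+1}T_{d-1}$. Do this d times, starting with ρz on $K_{m+d}\subset K_{2d}$. Since $I^dT_{d-1}=0$, we obtain

$$z|K_m=\delta v_m$$

for some (r−1)-cochain $v_m$ on $K_m$.

*Step 3: the cochains $v_m$ converge pointwise.* An essential r-simplex has one essential face if its labels are 01 (for r = 1) or 012 (for r = 2). It has two, possibly equal, if its labels are 11 (for r = 1), or 002 or 022 (for r = 2).

Form a graph whose vertices are the essential (r−1)-simplices of A′. Join two of them when they are the two essential faces of an r-simplex. Call a vertex *anchored* if it lies in A or is the essential face of an r-simplex of the first kind.

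Every component of this graph contains an anchored vertex. Otherwise its indicator function would be a nonzero (r−1)-cocycle with coefficients in k. There are no nonzero cochains of lower degree, so this would contradict Lemma 5.2.

A T-valued (r−1)-cocycle vanishes at anchored vertices, and its values at adjacent vertices differ by the action of an element of G. Given a vertex x of the graph, choose a path from x to an anchored vertex. For large m, the complex $K_m$ contains all simplices witnessing this path and its anchor. Every (r−1)-cocycle on $K_m$ then vanishes at x.

For m′ ≥ m, the difference $v_{m'}|K_m-v_m$ is such a cocycle. So $v_m(x)$ is eventually constant in m. The pointwise limit v is a relative cochain on A′ with δv = z. ∎

Now suppose there is a generating set of weight less than 𝔡. By Lemma 4.2(c), there is a generating set J of fewer than 𝔡 countable maps. The functions $\varphi_j$, for j ∈ J, do not form a dominating family. So some function f exceeds each of them infinitely often, and we may enlarge f to be positive and nondecreasing.

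For the corresponding module T, the map $\mathbf C^{r-1}(T)\to\mathbf Z^r(T)$ has the RLP against J, by Proposition 6.2 and Lemma 5.1(a). By Lemma 5.4 it is not a fibration, a contradiction. This completes the proof of Theorem B, and proves all of Theorem C except the upper bound.

### Costenoble's description of the fibrations

In covariant form, [Co, Theorem 5.2] says that the fibrations over N𝒪 are the left fibrations that induce Kan fibrations on the fibres over the objects of 𝒪.

**Corollary 6.3.** *This description is correct if and only if 𝒪 is discrete.*

*Proof.* For discrete 𝒪 the model structure is a product of Kan–Quillen structures, and the description holds.

The description amounts to a generating set of horn inclusions, so by Theorem B it fails unless 𝒪 is a groupoid. It remains to treat a nonidentity isomorphism e of 𝒪. Regard {1} ⊂ Δ¹ as a map over N𝒪 through e. It is a left fibration, and its maps on fibres are Kan fibrations because the fibres are discrete. By (Q3) it is also a trivial cofibration. As it is not an isomorphism, it is not a fibration. ∎

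The gap in [Co] is in step (6) of the proof of Theorem 5.2. There Proposition 4.12 is applied to structure maps that need not be right fibrations.

## 7. The upper bound for the Joyal structure

We construct a generating set of at most 𝔡 countable maps. The idea is that a compact family of countable trivial cofibrations can be replaced by a single one.

For a quasi-category Z, let Iso(Z) be the full subcomplex of $Z^{\Delta^1}$ spanned by the invertible edges. For any map u: X → Z of simplicial sets, form the mapping path fibration

$$\Phi u:\ \widehat X\times_{\widehat Z}\mathrm{Iso}(\widehat Z)\longrightarrow\widehat Z.$$

This is an isofibration between quasi-categories. The natural map of arrows u → Φu is a categorical equivalence on domains and on codomains. Thus u is a categorical equivalence if and only if Φu is a trivial fibration. The functor Φ preserves filtered colimits and takes countable maps to countable maps.

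Fix m, and fix a countable skeleton of the category of finite simplicial sets. Consider sequences of commutative squares

$$x=(j_0\to j_1\to j_2\to\cdots),$$

where each $j_d$ is a monomorphism in this skeleton and $j_0$ is $\partial\Delta^m\subset\Delta^m$. They form a closed subspace of a countable power of a countable discrete set. Let $\mathcal X_m$ be the subspace of those x for which $j_x=\mathrm{colim}_d\,j_d$ is a categorical equivalence.

A sequence lies in $\mathcal X_m$ if and only if, for every d, every lifting problem of a boundary inclusion against $\Phi j_d$ becomes solvable at some later stage. There are countably many pairs consisting of a finite initial segment and such a problem. For each pair, it is an open condition that x either does not begin with that segment or eventually solves that problem. So $\mathcal X_m$ is a $G_\delta$ subset.

Hence $\mathcal X_m$ is Polish, and is a continuous image of $\mathbb N^{\mathbb N}$ [K, 3.11 and 7.9]. The space $\mathbb N^{\mathbb N}$ is the union of the 𝔡 compact sets {f : f ≤ φ}, where φ runs over the finite modifications of the members of a dominating family of size 𝔡. Therefore $\mathcal X_m$ is covered by at most 𝔡 nonempty compact subsets.

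**Lemma 7.1.** *For each nonempty compact $S\subset\mathcal X_m$ there is a countable trivial cofibration $j_S$ such that, for every x ∈ S, the square $j_0\to j_x$ factors through $j_S$.*

*Proof.* Let $S_d$ be the set of initial segments $(j_0\to\cdots\to j_d)$ of members of S. It is finite by compactness. For $s\in S_d$, write $j_s$ for its last term. Put

$$j_S=\mathop{\mathrm{colim}}_d\prod_{s\in S_d}j_s,\qquad p_S=\mathop{\mathrm{colim}}_d\prod_{s\in S_d}\Phi j_s.$$

The component of a transition map at $s'\in S_{d+1}$ is the projection to the truncation of s′, followed by the map given by the last square of s′.

The arrow $j_S$ is a countable monomorphism. Projection onto the initial segments of x gives the factorization $j_0\to j_S\to j_x$. By (Q2), the map $j_S\to p_S$ is a categorical equivalence on domains and codomains. So it suffices to show that $p_S$ is a trivial fibration.

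A lifting problem of a boundary inclusion against $p_S$ comes from some stage d. There it consists of one problem for each $s\in S_d$. For d′ ≥ d, consider the set of x ∈ S for which the problem belonging to the initial segment of x is solvable at stage d′. These sets are open, increase with d′, and cover S. By compactness, one of them equals S. At that stage the problem is solvable in every factor, and hence in the product. ∎

Let J consist of the maps $j_S$, for all m and all S in the chosen covers. It has weight at most 𝔡.

By Lemma 4.2(a), any square from $\partial\Delta^m\subset\Delta^m$ to a categorical equivalence factors through a countable trivial cofibration. Exhaust the codomain of that cofibration by finite subcomplexes containing the image of $\Delta^m$. This presents it as $j_x$ for some $x\in\mathcal X_m$. By Lemma 7.1, the square factors through a member of J. By Lemma 4.2(b), J generates. This completes the proof of Theorem C. ∎
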